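\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\Mat}{\mathbb M}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\title[No Model Companion: A Short Proof]{A short proof that the theory of tracial von Neumann algebras has no model companion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives an elementary proof of the theorem of Goldbring, Hart and Sinclair that the theory of tracial von Neumann algebras has no model companion. The proof uses the finite quotients of a free group, one norm estimate, and a $2\times 2$ diagonal matrix. It needs no property (T), expanders, or amalgamated free products. The known failures of model-completeness and quantifier elimination for II$_1$ factors follow from the same construction.
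\end{abstract}

\maketitle

\section{Introduction}

One of the first questions to ask about an elementary class is whether it has a model companion. (A \emph{model companion} of a theory $T_0$ is a theory $T$ such that the models of each theory embed into models of the other, and such that $T$ is \emph{model-complete}: all embeddings between its models are elementary.) For tracial von Neumann algebras, Goldbring, Hart and Sinclair \cite[Theorem 2.3]{GHS} proved that there is none. The purpose of this note is to prove their theorem by writing down a non-elementary embedding directly.

The original proof uses amalgamation to reduce the problem to a failure of quantifier elimination. That failure is obtained from crossed products and from work of Brown \cite{Brown} on embeddings of $L(\SL(3,\mathbb Z)*\mathbb Z)$, which depends on property (T) and on free probability. Goldbring \cite[Corollary 5.19]{G} later found a more elementary argument. It still requires a property (T) factor, along with a bicommutant theorem for existentially closed factors that is proved with amalgamated free products. The theorem can also be deduced from the stronger results of Farah \cite{Farah} and of Farah, Jekel and Pi \cite{FJP}, which use property (T) and quantum expanders respectively.

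In place of these rigidity results we use only the nonamenability of the free group, in the form of an inequality that is proved below in a few lines. The inequality shows that two copies of the free group in an iterated ultrapower have no approximate intertwiner. We then embed this ultrapower into an algebra of $2\times2$ matrices, where a matrix unit intertwines the two copies. Beyond the axiomatization of tracial von Neumann algebras, the only model theory needed is \L o\'s's theorem. In particular, we never have to determine what the models of a companion would look like. Section 3 derives the factor cases of \cite[Theorem B]{FJP} and \cite[Theorem 1]{Farah} from the same embedding.

The ingredients have precedents. The norm estimate in Lemma \ref{gap}, and the splitting that proves it, are those of Haagerup and Pisier \cite[Proposition 1.1]{HP}. It is known that matrix tuples can converge in distribution to a nonamenable tuple while remaining far from it in $2$-norm; see \cite{Jung} and \cite[Section 5]{GJNS}. Closest to our construction, Gao and Jekel \cite[Section 3]{GJ} compare the finite quotients of $\SL(3,\mathbb Z)$ with their own ultralimit, using property (T), to obtain elementary embeddings without completely positive lifts. The use of non-conjugate embeddings to refute model-completeness goes back to Farah, Goldbring, Hart and Sherman \cite{FGHS}, and $2\times 2$ block diagonal matrices are used for this purpose in \cite{FJP}. What this note adds is the embedding \eqref{theta} and the observation that it makes the free group estimate sufficient.

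We work in the language of tracial von Neumann algebras from \cite{FHS}. These algebras form the models of a universal theory $T_0$, and their model-theoretic ultrapowers are the usual tracial ones. Embeddings and inclusions are unital and trace-preserving. We write $\tau$ for every trace, $\|x\|_2=\tau(x^*x)^{1/2}$, and $\Mat_2(M)$ for the $2\times 2$ matrices over $M$ with the normalized trace. The hyperfinite II$_1$ factor $\R$ contains a copy of every matrix algebra. Finally, $\cU$ is a fixed nonprincipal ultrafilter on $\N$, and $\F$ is the free group on $g_1,\dots,g_5$, with left regular representation $\lambda$. We take five generators so that $2\sqrt5<5$.

\section{Model Companions}

We start with the norm estimate.

\begin{lemma}\label{gap}
Let $P$ be a tracial von Neumann algebra and let $u:\F\to U(P)$ be a homomorphism with $\tau(u(g))=0$ for all $g\neq e$. Let $b_1,\dots,b_5$ be unitaries in a finite-dimensional $*$-subalgebra $B\subseteq P$. Then, for all $x\in P$,
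\[
\Big\|\sum_{i=1}^5 u(g_i)\,x\,b_i^*\Big\|_2\leq 2\sqrt5\,\|x\|_2 .
\]
\end{lemma}

\begin{proof}
The $u(g)$ are orthonormal, so $\lambda(g)\mapsto u(g)$ extends to an embedding $L(\F)\to P$. Left multiplication thus gives a representation $\pi$ of $L(\F)$ on $L^2(P)$. The right multiplications by elements of $B$ form a finite-dimensional C$^*$-algebra $D$ commuting with $\pi(L(\F))$. Let $r_i\in D$ be the unitary $x\mapsto xb_i^*$. The algebraic tensor product $L(\F)\otimes D$ is a finite direct sum of matrix algebras over $L(\F)$, hence a C$^*$-algebra, so the $*$-homomorphism $y\otimes r\mapsto\pi(y)r$ is contractive. It therefore suffices to show that $\sum_i\lambda(g_i)\otimes r_i$ has norm at most $2\sqrt5$ on $\ell^2(\F)\otimes L^2(P)$.

Let $p_i$ and $q_i$ be the projections of $\ell^2(\F)$ onto the closed spans of the reduced words beginning with $g_i$ and with $g_i^{-1}$ respectively. These ten projections are mutually orthogonal. The reduced form of $g_iw$ begins with $g_i$ exactly when that of $w$ does not begin with $g_i^{-1}$, so $\lambda(g_i)=p_i\lambda(g_i)+\lambda(g_i)q_i$. Hence $\sum_i\lambda(g_i)\otimes r_i=X+Y$, where
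\[
X=\sum_i p_i\lambda(g_i)\otimes r_i,\qquad Y=\sum_i\lambda(g_i)q_i\otimes r_i .
\]
By orthogonality the cross terms in $X^*X$ and in $YY^*$ vanish, so each of these operators is a sum of five projections. Thus $\|X\|,\|Y\|\leq\sqrt5$.
\end{proof}

For $k\geq1$, the sets $A\subseteq\N^k$ satisfying
\[
\lim_{n_1\to\cU}\cdots\lim_{n_k\to\cU}1_A(n_1,\dots,n_k)=1
\]
form an ultrafilter. Let $M^{(k)}$ be the corresponding ultrapower of a tracial von Neumann algebra $M$. Its elements are represented by bounded families in $M$ indexed by $\N^k$, and its trace is the iterated limit of the traces, taken in the order displayed. All limits below are along $\cU$.

For $5$-tuples $y,z$ of variables ranging over the unit ball, consider the formula
\[
\varphi(y,z)=\sup_{\|x\|\leq1}\Big(\Big\|\sum_{i=1}^5y_i\,x\,z_i^*\Big\|_2-2\sqrt5\,\|x\|_2\Big).
\]
Its value is nonnegative (take $x=0$) and cannot decrease on passing to a larger algebra.

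\begin{prop}\label{shift}
Let $M$ be a tracial von Neumann algebra containing $\R$. There are $5$-tuples $a,b$ of unitaries in $M^{(2)}$ and an embedding $\theta:M^{(2)}\to\Mat_2(M^{(3)})$ such that $\varphi(a,b)=0$ in $M^{(2)}$, while $\varphi(\theta(a),\theta(b))>0$ in $\Mat_2(M^{(3)})$.
\end{prop}

\begin{proof}
Free groups are residually finite, so $\F$ has a decreasing sequence of finite-index normal subgroups $K_n$ with trivial intersection. Realize the regular representation of $\F/K_n$ in a matrix subalgebra $B_n\subseteq\R$. This gives homomorphisms $v_n:\F\to U(B_n)$ with $\tau(v_n(g))=0$ for $g\notin K_n$. Consequently $u(g)=(v_n(g))_n$ defines a homomorphism $u:\F\to U(M^\cU)$ with $\tau(u(g))=0$ for $g\neq e$. Define unitaries in $M^{(2)}$ by
\[
a_i=(v_n(g_i))_{m,n},\qquad b_i=(v_m(g_i))_{m,n}.
\]

Let $x=(x_{m,n})_{m,n}\in M^{(2)}$. For fixed $m$, apply Lemma \ref{gap} to the element $(x_{m,n})_n$ of $M^\cU$, taking for $B$ the diagonal copy of $B_m$. We obtain
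\[
\lim_n\Big\|\sum_i v_n(g_i)\,x_{m,n}\,v_m(g_i)^*\Big\|_2\leq2\sqrt5\,\lim_n\|x_{m,n}\|_2 .
\]
Taking the limit in $m$ gives $\|\sum_i a_ixb_i^*\|_2\leq2\sqrt5\,\|x\|_2$. Hence $\varphi(a,b)=0$.

Now index $M^{(3)}$ by triples $(l,m,n)$ and set
\begin{equation}\label{theta}
\theta(x)=\begin{pmatrix}(x_{l,m})_{l,m,n}&0\\0&(x_{m,n})_{l,m,n}\end{pmatrix}.
\end{equation}
Inserting an unused index does not change an iterated limit. Each diagonal entry is therefore a well-defined trace-preserving $*$-homomorphism of $x$, and $\theta$ is an embedding. In coordinates,
\[
\theta(a_i)=\diag\big(v_m(g_i),\,v_n(g_i)\big),\qquad
\theta(b_i)=\diag\big(v_l(g_i),\,v_m(g_i)\big).
\]
The first entry of $\theta(a_i)$ equals the second entry of $\theta(b_i)$. So the matrix unit $e_{12}$ satisfies $\theta(a_i)\,e_{12}\,\theta(b_i)^*=e_{12}$ for every $i$, and
\[
\varphi(\theta(a),\theta(b))\geq(5-2\sqrt5)\,\|e_{12}\|_2>0.\qedhere
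\]
\end{proof}

The theorem of \cite{GHS} follows at once.

\begin{thm}\label{main}
The theory $T_0$ of tracial von Neumann algebras has no model companion.
\end{thm}

\begin{proof}
Assume that $T$ is one. Its models embed into models of the universal theory $T_0$, so they are tracial von Neumann algebras. Choose $M\models T$ containing $\R$, and then $N\models T$ containing $\Mat_2(M^{(3)})$. By \L o\'s's theorem, $M^{(2)}\models T$. By Proposition \ref{shift}, the embedding $\theta:M^{(2)}\to\Mat_2(M^{(3)})\subseteq N$ changes the value of $\varphi$ at $(a,b)$. This contradicts the model-completeness of $T$.
\end{proof}

\section{Complete Theories of II$_1$ Factors}

The last proof applies to any theory for which $\Mat_2(M^{(3)})$ can be placed inside a model. This gives the factor case of \cite[Theorem B]{FJP}.

\begin{cor}\label{mc}
Let $M$ be a II$_1$ factor such that $\Mat_2(M)$ embeds into an ultrapower $M^{\mathcal V}$. Then $\Th(M)$ is not model-complete.
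\end{cor}

\begin{proof}
Every II$_1$ factor contains $\R$, so Proposition \ref{shift} applies. The algebra $\Mat_2(M^{(3)})\cong\Mat_2(M)^{(3)}$ embeds into $(M^{\mathcal V})^{(3)}$. Composing with $\theta$, we get an embedding $M^{(2)}\to(M^{\mathcal V})^{(3)}$ between models of $\Th(M)$ that does not preserve $\varphi$.
\end{proof}

The hypothesis holds whenever $M$ embeds into $\R^\cU$, since $\Mat_2(M)$ then embeds into $\Mat_2(\R^\cU)\cong\R^\cU\subseteq M^\cU$. Thus no such factor has a model-complete theory, as was first shown by \cite[Proposition 3.2]{GHS} together with \cite{FGHS}.

Quantifier elimination played no part in Section 2, but its failure is also a consequence of the construction. The next statement is due to Farah \cite{Farah}, and it contains \cite[Theorem 2.1 and Corollary 2.2]{GHS}.

\begin{cor}\label{qe}
If $M$ is any II$_1$ factor, then $\Th(M)$ does not eliminate quantifiers.
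\end{cor}

\begin{proof}
The tuples $a,b$ constructed in Proposition \ref{shift} lie in $\R^{(2)}\subseteq M^{(2)}$, and $\theta$ maps $\R^{(2)}$ into $\Mat_2(\R^{(3)})$. Since $\Mat_2(\R)\cong\R$, there is an embedding $j:\Mat_2(\R^{(3)})\to M^{(3)}$. The tuples $(a,b)$ in $M^{(2)}$ and $(j\theta(a),j\theta(b))$ in $M^{(3)}$ have the same quantifier-free type, and both algebras are models of $\Th(M)$. However, $\varphi$ vanishes at the first tuple, while $j(e_{12})$ witnesses that it is positive at the second.
\end{proof}

\section{Concluding Remarks}

The order of the limits explains why no rigidity is needed. Lemma \ref{gap} is applied only after $n$ has gone to infinity, so it compares a fixed finite-dimensional representation with the regular representation. No spectral gap is required of the finite quotients themselves, and any residual chain will do.

Amalgamation is avoided because we ask only for a nonzero intertwiner, and not for a unitary conjugating $a$ to $b$. The pairs $(v_l,v_m)$ and $(v_m,v_n)$ are both copies of $(b,a)$, and their common term supplies the intertwiner. The price is the passage to $2\times2$ matrices. This costs nothing in Theorem \ref{main}, but it is the source of the hypothesis in Corollary \ref{mc}. The argument does not decide whether that hypothesis can be dropped, as conjectured in \cite{Farah}.

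\end{document}
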